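\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{times}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\GR}{GR}
\DeclareMathOperator{\JR}{JR}
\DeclareMathOperator{\SL}{SL}
\newcommand{\rkG}{\operatorname{rk}^{G}}
\newcommand{\bQ}{\underline{Q}}
\newcommand{\mf}{\mathfrak}
\newcommand{\fg}{\mf g}
\newcommand{\fF}{\mf F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\unit}[1]{\langle #1\rangle}
\newcommand{\cut}[1]{\{\!\{#1\}\!\}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

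\title[Border subranks]{Border subranks of simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 15A69, 17B20; Secondary 14E18, 68Q17}
\keywords{Border subrank, geometric rank, commuting variety, jet scheme}

\begin{document}
\begin{abstract}
We show that the border subrank of the bracket of a simple Lie algebra
is smaller than its geometric rank, with at most finitely many exceptions.
For a classical Lie algebra of large rank, it is at most $11/12+o(1)$
times the dimension.
The obstruction comes from counting commuting pairs over truncated
polynomial rings.
It is defined for every tensor, and is always at least as strong as
both the geometric rank and the $G$-stable rank.
For special linear Lie algebras, we also construct a degeneration
showing that the border subrank is at least $5/8-o(1)$ times the
dimension.
\end{abstract}

\maketitle
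\setcounter{tocdepth}{2}
\tableofcontents

\addtocounter{section}{-1}
\section{Introduction}

\subsection{History}
Let $\F$ be an algebraically closed field of characteristic zero, and
$T$ a tensor over $\F$, by which we mean a trilinear form.
The \emph{border subrank} $\bQ(T)$ is the largest integer $\rho$ such
that the diagonal form $\sum_{i=1}^\rho x_iy_iz_i$ is a limit of forms
obtained from $T$ by linear substitutions.
Strassen introduced this invariant in his work on the complexity of
matrix multiplication \cite{strassen}, where he showed that the
product of $n\times n$ matrices has border subrank at least
$\lceil 3n^2/4\rceil$.

To bound $\bQ(T)$ from below, it is enough to exhibit one limit.
To bound it from above, one has to rule out all of them.
For a generic tensor, this can be done by counting parameters
(see \cite{bcdr}).
For a specific tensor, one looks instead for an invariant that cannot
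increase in the limit.
The slice rank \cite{tao} is such an invariant, and it has two well
known refinements.
One is Derksen's $G$-stable rank \cite{derksen}, which measures
instability in the sense of invariant theory.
The other is the geometric rank of Kopparty, Moshkovitz, and Zuiddam
\cite{kmz}, which is the codimension of the zero locus of the bilinear
map associated to $T$.
They used it to prove that Strassen's bound is sharp.
Thus the border subrank of a simple \emph{associative} algebra equals
its geometric rank.

Now let $\fg$ be a simple \emph{Lie} algebra, of dimension $N$ and rank
$l$, and let $T_\fg$ be the tensor of its bracket.
The problem of finding $\bQ(T_\fg)$ was taken up by Chang, Gesmundo,
and Zuiddam \cite[\S6]{cgz}.
The zero locus of the bracket is the commuting variety, whose dimension
is known by work of Richardson \cite{richardson}, and the geometric
rank gives
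\begin{equation}
\label{eq:old}
\bQ(T_\fg)\le N-l
\end{equation}
(see Proposition 6.1 of \cite{cgz}).
For $\mf{sl}_n$, the right-hand side is $n^2-n$.
The slice rank and the $G$-stable rank both equal $N$, and so give no
information.
As far as we know, \eqref{eq:old} is the best upper bound in the
literature, and it has remained open whether it is attained, either
exactly, as it is for associative algebras, or to leading order as the
rank grows.

\subsection{Outline of this paper}
We show that \eqref{eq:old} is not attained in either sense.
After fixing notation in \S\ref{sec:notation}, we recall in
\S\ref{sec:review} the geometric and $G$-stable ranks, and their values
on $T_\fg$.

In \S\ref{sec:jets}, we replace the zero locus of a bilinear map by its
set of zeros over $\F[t]/(t^r)$.
Dividing the codimension of this set by $r$, and taking the infimum
over $r$, we obtain a number $\JR(T)$ that we call the jet rank.
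Proposition \ref{prop:sandwich} says that it bounds $\bQ(T)$ from above,
and never exceeds the geometric rank or the $G$-stable rank.
By a theorem of Musta\c{t}\u{a} \cite{mustata}, $\JR(T)$ is a log
canonical threshold, so the invariant itself is a familiar one; only
its use here is new.
Our arguments will need nothing beyond dimension theory.

To get more than \eqref{eq:old}, we must find unexpectedly large
families of commuting pairs in $\fg\otimes\F[t]/(t^r)$.
For matrices of sufficiently large size, the existence of such families
was discovered by Sethuraman and \v{S}ivic \cite{sethuraman-sivic}.
In \S\ref{sec:commuting}, we attach a family of commuting pairs to each
$\mf{sl}_2$-triple in an arbitrary simple Lie algebra, and bound its
dimension in terms of the associated grading
(see Proposition \ref{prop:family}).

In \S\ref{sec:lower}, we turn to lower bounds.
The symmetric quadratic weights that Strassen used for matrix
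multiplication cannot separate the two terms of a commutator.
However, after a change of sign, they break the bracket of $\mf{sl}_n$
into pieces indexed by the orbits of a rotation of order six, and we
can keep five sixths of each piece.

These results are assembled in \S\ref{sec:full}.
According to Theorem \ref{thm:full}, the inequality \eqref{eq:old} is
strict in types $F_4$, $E_6$, $E_7$, and $E_8$, and in all classical
types of rank at least $11$.
In the classical types, it misses by at least $(1/12-o(1))N$.
For $\mf{sl}_n$, we obtain
\[
\frac{5n(n-2)}8
\le\bQ(T_{\mf{sl}_n})
\le n^2-1-\frac13\Bigl\lfloor\frac{n^2}4\Bigr\rfloor
\]
(see Corollary \ref{cor:sl}).

\subsection{Future goals}
We have not determined $\bQ(T_\fg)$.
Even for $\mf{sl}_n$, the constants $5/8$ and $11/12$ leave a gap, and
we do not know whether either one is optimal.
There also remain finitely many Lie algebras, listed in
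Theorem \ref{thm:full}, for which our families do not improve on
\eqref{eq:old}.

\section{Notation and preliminaries}
\label{sec:notation}

\subsection{Generalities on varieties}
All vector spaces are finite-dimensional over $\F$, and all topological
terms refer to the Zariski topology.
Varieties may be reducible, and the dimension of a variety is the
largest dimension of an irreducible component.
We will use the following standard facts.
\begin{enumerate}[(D1)]
\item
If $Y$ and $Y'$ are irreducible closed subsets of a vector space, then
every component of $Y\cap Y'$ has codimension at most
$\codim Y+\codim Y'$.
Every component of the zero set of $m$ polynomials has codimension at
most $m$.
\item
If $f$ is a morphism defined on an irreducible variety $Y$, and some
point of $Y$ is isolated in its fiber, then the closure of $f(Y)$ has
the same dimension as $Y$.
\item
If $f$ is a morphism defined on a variety $Y$, then the dimension at
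$y$ of $f^{-1}(f(y))$ is an upper semicontinuous function of $y\in Y$.
\end{enumerate}
A \emph{cone} is a non-empty closed subset of a vector space that is
stable under scalar multiplication.
Since $\F^\times$ is connected, every component of a cone is again a
cone, and so contains $0$.

\subsection{Tensors}
Let $T\colon U\times V\times W\to\F$ be a tensor.
A \emph{restriction} of $T$ is a tensor of the form
$T\circ(\alpha\times\beta\times\gamma)$, where
$\alpha\colon U'\to U$, $\beta\colon V'\to V$, and
$\gamma\colon W'\to W$ are linear.
A tensor on $U'\times V'\times W'$ is a \emph{degeneration} of $T$ if it
lies in the closure of the set of such restrictions.
A degeneration of a degeneration of $T$ is a degeneration of $T$.

We write $T\oplus T'$ for the sum of $T$ and $T'$ in disjoint sets of
variables, and put $\unit\rho=\sum_{i=1}^\rho x_iy_iz_i$.
Thus $\bQ(T)$ is the largest $\rho$ such that $\unit\rho$ is a
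degeneration of $T$.

After choosing coordinates, we may write
$T=\sum T_{ijk}x_iy_jz_k$.
A \emph{weighting} assigns a rational number to each of the variables
$x_i$, $y_j$, and $z_k$.
The weight of a monomial is the sum of the weights of its three
variables.

\begin{rem}
\label{rem:weights}
Suppose that every monomial occurring in $T$ has non-negative weight.
Then the sum of the terms of $T$ of weight $0$ is a degeneration of $T$.
To see this, clear denominators, multiply each variable of weight $a$
by $\varepsilon^a$, and let $\varepsilon$ tend to $0$.
\end{rem}

\subsection{Lie algebras}
\label{ssec:lie}
Throughout, $\fg$ is a simple Lie algebra over $\F$, of dimension $N$
and rank $l$, with Killing form $\kappa$.
Put
\[
T_\fg(X,Y,Z)=\kappa([X,Y],Z)\quad\text{for $X,Y,Z\in\fg$.}
\]

If $(e,h,f)$ is an $\mf{sl}_2$-triple in $\fg$ and $i\in\Z$, then we
write $\fg_i$ for the $i$-eigenspace of $\ad h$, and $d_i$ for its
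dimension.
We have $e\in\fg_2$ and $[\fg_i,\fg_j]\subseteq\fg_{i+j}$.
By the representation theory of $\mf{sl}_2$, we have $d_{-i}=d_i$ for
all $i$, and $\ad e$ is injective on $\fg_i$ for $i<0$.
Put
\begin{equation}
\label{eq:mu}
\mu(h)=d_1+2d_2-2d_4-d_5.
\end{equation}

\section{Review of the geometric and $G$-stable ranks}
\label{sec:review}

This section describes the two bounds with which ours is to be
compared.
For the $G$-stable rank, we use the description by linear programming
given in \cite{derksen}.

\begin{defn}
Let $T\colon U\times V\times W\to\F$ be a tensor.
\begin{itemize}
\item
The \emph{geometric rank} $\GR(T)$ is the codimension in $U\times V$ of
the set of pairs $(u,v)$ such that $T(u,v,w)=0$ for all $w\in W$.
\item
The \emph{$G$-stable rank} $\rkG(T)$ is the infimum of the sum of the
weights of all the variables.
The infimum is taken over all choices of coordinates, and all
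non-negative weightings for which each monomial occurring in $T$ has
weight at least $1$.
\end{itemize}
\end{defn}

If only the weights $0$ and $1$ are allowed in the second definition,
then one obtains the slice rank.

\begin{lemma}
\label{lem:old-ranks}
$\GR(T_\fg)=N-l$ and $\rkG(T_\fg)=N$.
\end{lemma}

\begin{proof}
By \cite{richardson}, the variety of commuting pairs in $\fg\times\fg$
has dimension $N+l$.
This gives the first equality, as in Proposition 6.1 of \cite{cgz}.

Giving weight $1$ to each $x_i$, and weight $0$ to the other variables,
shows that $\rkG(T_\fg)\le N$.
Suppose that some weighting as in the definition has sum $\sigma<N$.
From each of the three lists of $N$ weights, subtract its mean.
Each list now has sum $0$, and each monomial occurring in $T_\fg$ has
weight at least $1-\sigma/N>0$.
Thus some one-parameter subgroup of $\SL(\fg)^3$ carries $T_\fg$ to $0$
in the limit.
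By Kempf's theorem \cite[Corollary 3.5]{kempf}, the stabilizer of such
a non-zero vector lies in a proper parabolic subgroup of $\SL(\fg)^3$.
This is impossible, since the stabilizer contains the diagonal copy of
the adjoint group of $\fg$, which acts irreducibly on each of the three
factors.
\end{proof}

\section{Jets of zero loci}
\label{sec:jets}

We now define the obstruction that we will use.
For an integer $r\ge1$, put $\F_{(r)}=\F[t]/(t^r)$.
For a vector space $U$, put $U_{(r)}=U\otimes_\F\F_{(r)}$.
We extend tensors to these modules by $\F_{(r)}$-linearity, but
dimensions are always taken over $\F$.

\begin{defn}
For a tensor $T\colon U\times V\times W\to\F$, put
\[
Z_r(T)=\{(u,v)\in U_{(r)}\times V_{(r)}
 \mid\text{$T(u,v,w)=0$ for all $w\in W$}\}.
\]
This is a cone.
Write $c_r(T)$ for its codimension in $U_{(r)}\times V_{(r)}$.
The \emph{jet rank} of $T$ is
\[
\JR(T)=\inf_{r\ge1}\frac{c_r(T)}r.
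\]
\end{defn}

Note that $c_1(T)=\GR(T)$.
For $r=1$, the next two results are in \cite{kmz}.

\begin{lemma}
\label{lem:additive}
$c_r(T\oplus T')=c_r(T)+c_r(T')$, and $c_r(\unit\rho)=r\rho$.
\end{lemma}

\begin{proof}
The first statement holds because
$Z_r(T\oplus T')=Z_r(T)\times Z_r(T')$.
It reduces the second to the case $\rho=1$.
The set of pairs $(u,v)\in\F_{(r)}^2$ with $uv=0$ is the union, for
$0\le a\le r$, of the subspaces $t^a\F_{(r)}\times t^{r-a}\F_{(r)}$,
and each of these has codimension $r$.
\end{proof}

\begin{lemma}
\label{lem:monotone}
If $S$ is a degeneration of $T$, then $c_r(S)\le c_r(T)$.
\end{lemma}

\begin{proof}
Say that $T$ is a tensor on $U\times V\times W$, and $S$ is a tensor on
$U'\times V'\times W'$.
Put $E=U_{(r)}\times V_{(r)}$ and $E'=U'_{(r)}\times V'_{(r)}$.

First suppose that $S=T\circ(\alpha\times\beta\times\gamma)$ is a
restriction, and let $\varphi\colon E'\to E$ be the map induced by
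$\alpha\times\beta$.
Then $Z_r(S)$ contains $\varphi^{-1}(Z_r(T))$.
Choose a component $Z$ of $Z_r(T)$ of codimension $c_r(T)$.
The graph of $\varphi$ meets $E'\times Z$ at the origin of $E'\times E$.
By (D1), their intersection, which is isomorphic to $\varphi^{-1}(Z)$,
has dimension at least $\dim E'-c_r(T)$.
Thus $c_r(S)\le c_r(T)$.

It remains to see that the tensors $S'$ on $U'\times V'\times W'$ with
$c_r(S')\le c_r(T)$ form a closed set.
Consider the variety of pairs $(S',z)$ with $z\in Z_r(S')$, and its
projection to the first factor.
Since $Z_r(S')$ is a cone, the dimension at $(S',0)$ of the fiber
through that point is $\dim Z_r(S')$.
By (D3), this is an upper semicontinuous function of $S'$, as desired.
\end{proof}

\begin{lemma}
\label{lem:stable}
$\JR(T)\le\rkG(T)$.
\end{lemma}

\begin{proof}
Choose coordinates and a weighting as in the definition of $\rkG(T)$.
Write the weights of $x_i$, $y_j$, and $z_k$ as $a_i/r$, $b_j/r$, and
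$g_k/r$, where $r$ is a common denominator.
Thus $a_i+b_j+g_k\ge r$ whenever $T_{ijk}\ne0$.

Let $\Lambda$ be the space of pairs $(u,v)\in U_{(r)}\times V_{(r)}$
whose coordinates satisfy $u_i\in t^{a_i}\F_{(r)}$ and
$v_j\in t^{b_j}\F_{(r)}$.
Its codimension is at most $\sum a_i+\sum b_j$.
For $(u,v)\in\Lambda$ and each $k$, we have
\[
\sum_{i,j}T_{ijk}u_iv_j\in t^{\max(0,r-g_k)}\F_{(r)},
\]
and the space on the right has dimension at most $g_k$.
Therefore the non-empty set $Z_r(T)\cap\Lambda$ is cut out of $\Lambda$
by at most $\sum g_k$ equations.
By (D1),
$c_r(T)\le\sum a_i+\sum b_j+\sum g_k$.
Now divide by $r$.
\end{proof}

\begin{prop}
\label{prop:sandwich}
For every tensor $T$ and every integer $s\ge1$,
\[
\frac{\bQ(T^{\oplus s})}s\le\JR(T)\le\min\{\GR(T),\rkG(T)\}.
\]
\end{prop}

\begin{proof}
If $\unit\rho$ is a degeneration of $T^{\oplus s}$, then
Lemmata \ref{lem:additive} and \ref{lem:monotone} give
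$r\rho\le s\,c_r(T)$ for every $r$.
This is the first inequality.
The second follows from Lemma \ref{lem:stable} and the equality
$c_1(T)=\GR(T)$.
\end{proof}

\begin{rem}
By \cite{mustata}, if $T\ne0$, then $\JR(T)$ is the log canonical
threshold of the ideal generated by the bilinear forms
$T(\cdot,\cdot,w)$.
In that language, Lemma \ref{lem:monotone} is an instance of the
restriction and semicontinuity properties of such thresholds, which are
also proved by means of jets in \cite{mustata}.
An inequality between log canonical thresholds and a version of the
$G$-stable rank for ideals, of the same kind as Lemma \ref{lem:stable},
is due to Jiang \cite{jiang}.
\end{rem}

\section{Commuting pairs over a truncated polynomial ring}
\label{sec:commuting}

Since $\kappa$ is non-degenerate, $Z_r(T_\fg)$ is the set of commuting
pairs in the Lie algebra $\fg_{(r)}$.
Our aim is to find a large subset of it.
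Fix an $\mf{sl}_2$-triple $(e,h,f)$ in $\fg$, with the associated
notation of \S\ref{ssec:lie}.
Throughout this section, we take $r=6$.

\subsection{A filtration}

\begin{notn}
For $a\in\Z$, put $\cut a=\min(6,\max(0,a))$.
For $s\in\Z$, put
\[
\fF^s=\bigoplus_{i\in\Z}\fg_i\otimes t^{\cut{s-i}}\F_{(6)}
\subseteq\fg_{(6)},
\]
and write
\[
\phi(s)=\sum_{i\in\Z}d_i\cut{s-i}
\]
for its codimension.
Let $\mf c$ be the sum of the spaces $\fg_i\otimes t^j$ with
$0\le j<\cut{-i}$.
It is a complement to $\fF^0$, so $\dim\mf c=\phi(0)$.
\end{notn}

Up to indexing, $(\fF^s)_{s\in\Z}$ is the filtration induced on
$\fg_{(6)}$ by a Moy--Prasad filtration \cite{moy-prasad} of
$\fg\otimes\F((t))$.
We need only the following properties.

\begin{lemma}
\label{lem:filtration}
\hfill
\begin{enumerate}[(1)]
\item $e\in\fF^2$, and $[\fF^2,\fF^2]\subseteq\fF^4$.
\item If $C\in\mf c$ and $[C,e]\in\fF^2$, then $C=0$.
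\item $\phi(0)-2\phi(2)+\phi(4)=\mu(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement holds because $e\in\fg_2$, and
$\cut a+\cut b\ge\cut{a+b}$ for all $a,b\in\Z$.

For the second, write $C=\sum C_{ij}\otimes t^j$, with
$C_{ij}\in\fg_i$, the sum running over the pairs $(i,j)$ with
$0\le j<\cut{-i}$.
Only negative values of $i$ occur.
The component of $[C,e]$ in $\fg_{i+2}\otimes t^j$ is
$[C_{ij},e]\otimes t^j$.
Since $j<\cut{2-(i+2)}$, every element of $\fF^2$ has component $0$
there.
Thus $[C_{ij},e]=0$, and the injectivity of $\ad e$ on $\fg_i$ gives
$C_{ij}=0$.

For the third, write $a^+=\max(0,a)$ and $\tau(a)=(2-|a|)^+$.
Then
\[
(a-2)^+-2a^++(a+2)^+=\tau(a)
\quad\text{and}\quad
\cut a=a^+-(a-6)^+,
\]
so
\[
\cut{-i}-2\cut{2-i}+\cut{4-i}=\tau(2-i)-\tau(-4-i).
\]
Upon multiplying by $d_i$ and summing over $i$, we obtain
\[
\phi(0)-2\phi(2)+\phi(4)
=(d_1+2d_2+d_3)-(d_{-3}+2d_{-4}+d_{-5}).
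\]
Since $d_{-i}=d_i$, the right-hand side is $\mu(h)$.
\end{proof}

\begin{example}
Suppose that $\fg=\mf{sl}_{2a}$ and, in terms of $a\times a$ blocks,
$e=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and
$h=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$.
Then $\fF^0$, $\fF^2$, and $\fF^4$ consist of the traceless matrices
whose blocks are divisible by the entries of
\[
\begin{pmatrix}1&1\\t^2&1\end{pmatrix},
\quad
\begin{pmatrix}t^2&1\\t^4&t^2\end{pmatrix},
\quad\text{and}\quad
\begin{pmatrix}t^4&t^2\\t^6&t^4\end{pmatrix},
\]
respectively.
Here $\phi(2)=2N$ and $\phi(4)=4N$, just as for the filtration by
powers of $t$.
Thus it takes $4N$ equations to put two elements in $\fF^2$, and $2N$
more to make them commute.
Unlike $t^2\fg_{(6)}$, however, the space $\fF^2$ can be moved by
conjugation.
This supplies $\phi(0)=2a^2$ further parameters.
\end{example}

\subsection{The dimension count}

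\begin{prop}
\label{prop:family}
$c_6(T_\fg)\le6N-\mu(h)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:filtration}(1), the set of commuting pairs in
$\fF^2\times\fF^2$ contains $(e,0)$, and is defined by $\dim\fF^4$
equations.
Let $\mathcal Y$ be a component of it that contains $(e,0)$.
By (D1),
\begin{equation}
\tag{$*$}
\dim\mathcal Y\ge2\dim\fF^2-\dim\fF^4=6N-2\phi(2)+\phi(4).
\end{equation}

If $C\in\mf c$, then $C$ lies in
$\bigoplus_{i<0}\fg_i\otimes\F_{(6)}$, so $\ad C$ is nilpotent.
Therefore $\exp(\ad C)$ is an automorphism of the Lie algebra
$\fg_{(6)}$ that depends polynomially on $C$, and we have a morphism
\[
\Phi\colon\mf c\times\mathcal Y\longrightarrow Z_6(T_\fg),
\qquad
(C,X,Y)\longmapsto\bigl(\exp(\ad C)X,\ \exp(\ad C)Y\bigr).
\]

We claim that $(0,e,0)$ is isolated in its fiber under $\Phi$.
Consider the map $\mf c\times\fF^2\to\fg_{(6)}$ that sends $(C,X)$ to
$\exp(\ad C)X$.
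Its differential at $(0,e)$ is
\[
(C,X)\longmapsto[C,e]+X,
\]
which is injective by Lemma \ref{lem:filtration}(2).
Thus $(0,e)$ is isolated in its fiber under this map.
Since every point $(C,X,Y)$ of $\Phi^{-1}(e,0)$ has $Y=0$, the claim
follows.

Since $\mf c\times\mathcal Y$ is irreducible, (D2), ($*$), and
Lemma \ref{lem:filtration}(3) now give
\[
\dim Z_6(T_\fg)\ge\phi(0)+\dim\mathcal Y\ge6N+\mu(h).
\]
The ambient space $\fg_{(6)}\times\fg_{(6)}$ has dimension $12N$, so we
are done.
\end{proof}

\section{A degeneration of the bracket of $\mf{sl}_n$}
\label{sec:lower}

The lower bound is obtained by two applications of
Remark \ref{rem:weights}.
The first is a variant of Strassen's degeneration of the matrix product
\cite{strassen}.
It leaves a direct sum of copies of the tensor
\[
H=\sum_{s\in\Z/6\Z}(x_sy_sz_s-x_sy_{s+1}z_{s-1}),
\]
to which we apply the second.

\begin{lemma}
\label{lem:hexagon}
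If $m\ge0$ and $n\ge\max(2,2m+1)$, then $H^{\oplus m(m+1)/2}$ is a
degeneration of $T_{\mf{sl}_n}$.
\end{lemma}

\begin{proof}
On $\mf{sl}_n$, the form $\tr(X[Y,Z])$ is a non-zero multiple of
$T_{\mf{sl}_n}$.
On $\mf{gl}_n$, it is unchanged when a scalar matrix is added to any
argument, so it is a restriction of $T_{\mf{sl}_n}$.
Restrict it further to $\mf{gl}_{2m+1}$, and index rows and columns by
the integers from $-m$ to $m$.
We obtain
\begin{equation}
\label{eq:trace}
\sum_{i,j,k}(X_{i,j}Y_{j,k}Z_{k,i}-X_{i,j}Z_{j,k}Y_{k,i}).
\end{equation}

Give $X_{i,j}$ the weight $i^2+4ij+j^2$, and give both $Y_{i,j}$ and
$Z_{i,j}$ the weight $i^2-4ij+j^2$.
Both of the monomials displayed in \eqref{eq:trace} then have weight
$2(i+j-k)^2$.
By Remark \ref{rem:weights}, the sum of the terms with $k=i+j$ is a
degeneration of $T_{\mf{sl}_n}$.
These terms are indexed by the set
\[
\Omega=\{(i,j)\in\Z^2\mid |i|,|j|,|i+j|\le m\},
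\]
which has $3m^2+3m+1$ elements.

For $u=(i,j)\in\Omega$, put
\[
x_u=X_{i,j},\quad y_u=Y_{j,i+j},\quad\text{and}\quad z_u=Z_{i+j,i}.
\]
These variables are all distinct.
The linear map $\omega\colon(i,j)\mapsto(-j,i+j)$ preserves $\Omega$,
and its inverse is $(i,j)\mapsto(i+j,-i)$.
Thus $Y_{i+j,i}=y_{\omega u}$ and $Z_{j,i+j}=z_{\omega^{-1}u}$, and our
degeneration is
\[
\sum_{u\in\Omega}(x_uy_uz_u-x_uy_{\omega u}z_{\omega^{-1}u}).
\]
The summand with $u=(0,0)$ vanishes.
The eigenvalues of $\omega$ are the primitive sixth roots of unity, so
every other orbit of $\omega$ in $\Omega$ has six elements.
There are $m(m+1)/2$ such orbits.
They involve disjoint sets of variables, and each contributes a copy of
$H$.
\end{proof}

\begin{lemma}
\label{lem:five}
$\unit5$ is a degeneration of $H$.
\end{lemma}

\begin{proof}
Setting $x_0=y_0=z_0=0$ in $H$ leaves
\[
\sum_{s=1}^5x_sy_sz_s-\sum_{s=2}^4x_sy_{s+1}z_{s-1}.
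\]
For $1\le s\le5$, give $x_s$ the weight $-2s^2$, and give $y_s$ and
$z_s$ the weight $s^2$.
The monomials in the first sum have weight $0$, and those in the second
have weight $2$.
Now use Remark \ref{rem:weights}.
\end{proof}

\begin{prop}
\label{prop:lower}
If $n\ge2$ and $m=\lfloor(n-1)/2\rfloor$, then
\[
\bQ(T_{\mf{sl}_n})\ge\frac{5m(m+1)}2.
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:hexagon}, and then apply Lemma \ref{lem:five} to
each summand.
\end{proof}

\section{The full bounds}
\label{sec:full}

It remains to choose an $\mf{sl}_2$-triple in each simple Lie algebra.
Define an integer $\mu(\fg)$ by the following table.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccccc}
\fg & A_l & B_l & C_l & D_l & F_4 & E_6 & E_7 & E_8\\
\hline
\mu(\fg)
& 2\lfloor(l+1)^2/4\rfloor & 2\lfloor l^2/2\rfloor & l(l+1) & l(l-1)
& 26 & 38 & 62 & 110
\end{array}
\]
In type $G_2$, put $\mu(\fg)=6$.
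If $\fg$ has more than one name, then any of the corresponding entries
may be used.

\begin{lemma}
\label{lem:triples}
There is an $\mf{sl}_2$-triple $(e,h,f)$ in $\fg$ with
$\mu(h)=\mu(\fg)$.
\end{lemma}

\begin{proof}
Suppose first that $\fg$ is classical.
Write its standard representation as $(\F^2\otimes E)\oplus E'$, and let
$\mf{sl}_2$ act through $\F^2$.
Put $a=\dim E$ and $b=\dim E'$.
Then $h$ has the eigenvalues $1$, $0$, and $-1$, with multiplicities
$a$, $b$, and $a$.
In particular, $d_i=0$ for $i>2$, so $\mu(h)=d_1+2d_2$.
\begin{itemize}
\item
If $\fg=\mf{sl}_n$, then take $a=\lfloor n/2\rfloor$.
We have $d_1=2ab$ and $d_2=a^2$, so
$\mu(h)=2a(n-a)=2\lfloor n^2/4\rfloor$.
\item
If $\fg=\mf{sp}_{2l}$, then take $E$ to be an orthogonal space of
dimension $l$, and $E'=0$.
We have $d_1=0$ and $d_2=l(l+1)/2$, so $\mu(h)=l(l+1)$.
\item
If $\fg=\mf{so}_n$, then take $E$ to be a symplectic space of dimension
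$a=2\lfloor n/4\rfloor$, and $E'$ to be an orthogonal space.
We have $d_1=ab$ and $d_2=a(a-1)/2$, so $\mu(h)=a(n-a-1)$.
Here $a$ is whichever of $l$ and $l-1$ is even.
Thus $\mu(h)=l(l-1)$ if $n=2l$, and $\mu(h)=2\lfloor l^2/2\rfloor$ if
$n=2l+1$.
\end{itemize}

Now suppose that $\fg$ is exceptional.
Its root system contains long roots $\alpha$ and $\beta$ such that
$\theta=\alpha+\beta$ is also a long root.
The root spaces for $\pm\alpha$ and $\pm\beta$ generate a copy of
$\mf{sl}_3$, which contains a principal $\mf{sl}_2$-triple with
$h=2\alpha^\vee+2\beta^\vee=2\theta^\vee$.
Since $\theta$ is long, the only roots whose pairing with $\theta^\vee$
has absolute value greater than $1$ are $\pm\theta$.
Thus $d_1=d_5=0$ and $d_4=1$, and $d_2$ is the number of roots that
pair to $1$ with $\theta^\vee$.
In types $G_2$, $F_4$, $E_6$, $E_7$, and $E_8$, there are $12$, $48$,
$72$, $126$, and $240$ roots.
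Those orthogonal to $\theta$ form systems of types $A_1$, $C_3$, $A_5$,
$D_6$, and $E_7$, with $2$, $18$, $30$, $60$, and $126$ roots.
Therefore $d_2$ is $4$, $14$, $20$, $32$, and $56$, respectively, and
$\mu(h)=2d_2-2$ has the stated value.
\end{proof}

\begin{thm}
\label{thm:full}
Let $\fg$ be a simple Lie algebra of dimension $N$ and rank $l$ over an
algebraically closed field of characteristic zero.
Then
\begin{equation}
\label{eq:full}
\bQ(T_\fg)\le\JR(T_\fg)\le N-\frac{\mu(\fg)}6.
\end{equation}
Consequently, the following statements hold.
\begin{enumerate}[(1)]
\item
We have $\bQ(T_\fg)<\GR(T_\fg)$, except possibly if $\fg$ has type
$A_l$ with $l\le10$, $B_l$ with $l\le6$, $C_l$ with $l\le5$,
$D_l$ with $l\le7$, or $G_2$.
\item
As $l$ tends to infinity, $\bQ(T_\fg)\le(11/12+o(1))N$, whereas
$\GR(T_\fg)=(1-o(1))N$ and $\rkG(T_\fg)=N$.
\end{enumerate}
\end{thm}

By Proposition \ref{prop:sandwich}, the same bounds hold with
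$\bQ(T_\fg^{\oplus s})/s$ in place of $\bQ(T_\fg)$, for any $s\ge1$.
In types $F_4$, $E_6$, $E_7$, and $E_8$, the theorem bounds the border
subrank by $47$, $71$, $122$, and $229$, while the geometric ranks are
$48$, $72$, $126$, and $240$.

\begin{proof}
The first inequality in \eqref{eq:full} is part of
Proposition \ref{prop:sandwich}.
Since $\JR(T_\fg)\le c_6(T_\fg)/6$, the second follows from
Proposition \ref{prop:family} and Lemma \ref{lem:triples}.

By Lemma \ref{lem:old-ranks}, the right-hand side of \eqref{eq:full} is
less than $\GR(T_\fg)$ exactly when $\mu(\fg)>6l$.
From the table, this happens in types $F_4$, $E_6$, $E_7$, and $E_8$,
and in types $A_l$, $B_l$, $C_l$, and $D_l$ for $l$ at least $11$, $7$,
$6$, and $8$, respectively.
This proves (1).

In each classical family, $\mu(\fg)=N/2+O(l)$ and $N\ge l^2$.
Together with Lemma \ref{lem:old-ranks}, this proves (2).
\end{proof}

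\begin{cor}
\label{cor:sl}
For every $n\ge2$,
\[
\frac{5n(n-2)}8
\le\bQ(T_{\mf{sl}_n})
\le n^2-1-\frac13\Bigl\lfloor\frac{n^2}4\Bigr\rfloor.
\]
The upper bound is less than $n^2-n$ for $n\ge12$.
\end{cor}

\begin{proof}
With $m=\lfloor(n-1)/2\rfloor$, the number $4m(m+1)$ is $n^2-1$ or
$n(n-2)$, according as $n$ is odd or even.
Thus the lower bound follows from Proposition \ref{prop:lower}.
The remaining statements are the case $l=n-1$ of type $A_l$ in
Theorem \ref{thm:full} and its proof.
\end{proof}

\end{document}
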